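\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Le}{\mathrm{Le}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nit}{\noindent}
\newcommand{\qed}{\hfill$\square$\medskip}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Lewis number effect in premixed flames:\\ no onset of cells when heat diffuses faster than fuel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Since the work of Zeldovich in 1944, it has been accepted that diffusion can break a planar flame into cells only if the Lewis number is below one. The evidence consists of asymptotics, computations and explicitly solvable reaction rates. We prove this criterion in the thermo-diffusive model for general one-step kinetics. If the Lewis number is at least one, then zero is not an eigenvalue of the linearized operator at any nonzero transverse wavenumber, and long wrinkles are damped at least as fast as by heat conduction. The threshold one is sharp. The linearized system has no maximum principle, but in suitable variables its $2\times2$ minors do. We also prove a nonlinear form of the criterion: for ignition kinetics, an almost planar steady flame with a bounded front is exactly planar, in every dimension and uniformly in the size of the cells.
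\end{abstract}

\nit{\bf AMS Subject Classification:} 35K57, 35C07, 35B35, 80A25.

\medskip

\nit{\bf Key Words:} Cellular flames, Lewis number, Markstein diffusivity, compound matrices, one-dimensional symmetry.

\section{Introduction}

Zeldovich \cite{Z} explained cellular flames by a competition between two diffusions. A bulge pointing into the fresh gas collects more fuel than a flat front, and it also loses more heat. If the fuel diffuses faster, the bulge heats up and runs ahead. If heat diffuses faster, the bulge cools and falls back. The ratio of the thermal diffusivity to the fuel diffusivity is the Lewis number $\Le$. This argument takes no account of the chemistry or of the inner structure of the flame, so one has to ask:

\medskip

\nit{\bf Q1:} {\it Is $\Le<1$ necessary for the onset of cells, whatever the reaction rate?}

\medskip

The standard setting for this question is the thermo-diffusive model
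\begin{equation}\label{model}
u_t=\Delta u+f(u,v),\qquad v_t=d\,\Delta v-f(u,v),\qquad (x,y)\in\R\times\R^n .
\end{equation}
Here $u$ is the temperature, $v\ge0$ is the fuel concentration and $d=1/\Le$. The fresh state is $(0,1)$ and the burnt state is $(1,0)$. Throughout, we assume
\begin{equation}\label{H1}
f\in C^2(\R\times[0,\infty)),\quad f_v\ge0,\quad f(u,0)=0,\quad f(0,1)=0,\quad b:=f_v(1,0)>0 .
\end{equation}
In particular $f\geq0$, and so $\nabla f(0,1)=0$. No monotonicity in $u$ is required. Some statements also use an ignition temperature:
\begin{equation}\label{H2}
f(u,v)=0\quad\text{for }u\le\theta,\text{ where }0<\theta<1 .
\end{equation}
The Arrhenius law with a smooth cut-off satisfies both conditions. The cubic autocatalysis rate $u^2v$, for which Q1 arises in the study of chemical fronts \cite{HPSS}, satisfies (\ref{H1}).

Write $D=\mathrm{diag}(1,d)$ and $F=(f,-f)$. A {\it planar flame} is a solution $W(x+ct)$ of (\ref{model}), with $W=(U,V)$ and $V\ge0$, that connects the two states:
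\begin{equation}\label{planar}
DW''-cW'+F(W)=0,\qquad W(-\infty)=(0,1),\quad W(+\infty)=(1,0).
\end{equation}
See \cite{BNS,Mar} for existence. A disturbance $e^{\lambda t}\cos(ky_1)Z(x)$ in the moving frame satisfies $L_kZ=\lambda Z$, where
$$
L_kZ=DZ''-cZ'-k^2DZ+F'(W)Z .
$$
Unless stated otherwise, $L_k$ acts on $L^2(\R)$. Cells can set in by two routes. An eigenvalue may pass through $0$ at some $k>0$. Or the translation eigenvalue $\lambda(k)\approx-Mk^2$ may become unstable for small $k$; the coefficient $M$ is the Markstein diffusivity. So Q1 becomes

\medskip

\nit{\bf Q2:} {\it If $d\le1$, is $L_k$ invertible for every $k>0$, and is $M$ positive?}

\medskip

The answer is known to be yes in special situations. For $d=1$ the problem reduces to a scalar equation. Formal asymptotics for a large Zeldovich number $\beta$ give $M=1+\beta(\Le-1)/2$, with cells when $\beta(\Le-1)<-2$ and oscillations when $\beta(\Le-1)>32/3$; see \cite{BZI,S,JC}. In that limit, Glangetas and Roquejoffre \cite{GR} proved that cellular flames bifurcate for $\Le<1$. Step function rates lead to explicit dispersion relations, which are studied in \cite{BGKS,KPV,ABLZ,BLZ}. For Arrhenius rates with moderate $\beta$ there are computations \cite{LJJ,DR}. Nonlinear stability theorems such as \cite{GLY,RW} take the spectral information as a hypothesis, and the lack of a method for general rates is pointed out in \cite{KPV}. We know of no earlier answer to Q2 for general kinetics when $\Le$ is not close to one.

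\subsection{Absence of Stationary Onset}

The operator $L_0$ has continuous spectrum at the origin. To separate it from the translation eigenvalue we use the weighted spaces
$$
X=\{Z:\ e^{-cx/4}Z\in L^2(\R)\},\qquad X^2=\{Z:\ e^{-cx/4}Z\in H^2(\R)\}.
$$
Our main theorem answers Q2 and shows that its range of $d$ cannot be enlarged.

\begin{theo}\label{main1}
In (1)--(3), assume (\ref{H1}), let $0<d\le1$, and let $(c,W)$ be any planar flame.

(1) {\bf (Main Part).} If $k>0$ and $-dk^2<\lambda\le0$, then $L_kZ=\lambda Z$ has no nonzero bounded solution. In particular, $L_k$ is invertible for every $k>0$.

(2) For every $k>0$, the number of positive eigenvalues of $L_k$, counted with algebraic multiplicity, is even.

(3) Assume also (\ref{H2}). Then $0$ is an isolated, algebraically simple eigenvalue of $L_0$ on $X$. For small $k$ it continues to an eigenvalue
$$
\lambda(k)=-Mk^2+O(k^4)
$$
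of $L_k$ on $X$, where $M=1$ if $d=1$ and $M>1$ if $d<1$.

(4) For every $d>1$ there are a rate $f$ satisfying (\ref{H1}) and (\ref{H2}), a planar flame, and a number $k>0$ such that $0$ is an eigenvalue of $L_k$.
\end{theo}

Thus, for $\Le\ge1$, eigenvalues can enter the right half plane only as non-real conjugate pairs, and the onset of any instability is oscillatory.

One might hope to turn Zeldovich's argument into a maximum principle, and so prove stability. That is impossible. Flames with $\Le>1$ can pulsate \cite{BLZ}, and they can even have real positive eigenvalues \cite{KPV}. The sign that we use belongs to planes of solutions. We describe a disturbance by the displacement of the isotherms, its derivative, the fuel deficit on the displaced isotherm, and the enthalpy flux. When $\Le\geq 1$, these four quantities form a cyclic system with negative feedback, and the $2\times2$ minors of its solutions solve a cooperative system (Lemma \ref{key}).

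The link between such sign patterns and compound matrices is due to Schwarz \cite{Sch}; see \cite{MS,WM} for the cyclic case. Comparing the planes of decaying solutions by a determinant is the Evans function method \cite{AGJ}. Following the isotherms is classical in the one-dimensional theory, where the temperature serves as the independent variable; see for instance \cite{Mar}. What is new here is that these four variables produce the sign pattern for all kinetics and all wavenumbers.

\subsection{Rigidity of Almost Planar Flames}

A {\it steady flame} with speed $s$ is a bounded classical solution $\Theta=(u,v)$, with $v\ge0$, of
\begin{equation}\label{steady}
D\Delta\Theta-s\Theta_x+F(\Theta)=0\quad\text{in }\R\times\R^n
\end{equation}
that tends to $(0,1)$ as $x\to-\infty$ and to $(1,0)$ as $x\to+\infty$, uniformly in $y$. The uniformity says that the front is bounded. Flames that are periodic in $y$ are included. So are flames in rectangular channels with insulated walls, by reflection.

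The bound on $L_k^{-1}$ degenerates as $k\to0$. Linear theory alone therefore does not exclude very wide cells, which may be deep although their slope is small. This leads to

\medskip

\nit{\bf Q3:} {\it For $\Le\ge1$, can a nonplanar steady flame look locally like the planar one everywhere?}

\begin{theo}\label{main2}
Assume (\ref{H1}) and (\ref{H2}). Let $0<d\le1$, $n\ge1$, and let $(c,W)$ be a planar flame. There is $\delta>0$ with the following property. If a steady flame $\Theta$ with speed $s$ satisfies
\begin{equation}\label{close}
|s-c|\le\delta,\qquad \sup_{y\in\R^n}\ \inf_{\tau\in\R}\ \sup_{x\in\R}|\Theta(x,y)-W(x-\tau)|\le\delta ,
\end{equation}
then $s=c$ and $\Theta(x,y)=W(x-\tau)$ for a constant $\tau$.
\end{theo}

The shift in (\ref{close}) may depend on $y$, with arbitrarily large oscillation, and $\delta$ does not depend on any period or channel width. We make no claim about steady flames whose profiles are far from $W$.

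The closest earlier result is due to Haragus and Scheel \cite{HS}. They classified almost planar waves of general reaction-diffusion systems in $\R^2$ by a center manifold reduction, under spectral hypotheses of the kind that Theorem \ref{main1} establishes. We reach the same eikonal equation for the front by compactness. This works for every $n$ and allows for the neutral end states of (\ref{model}). Sections 2 and 3 prove the two theorems in turn.

\section{Proof of Theorem \ref{main1}}

We use two standard facts.

\medskip

\nit(D) Suppose that the continuous coefficient matrix of a linear first order system converges to a hyperbolic matrix as $x\to+\infty$. Then the system has an exponential dichotomy on $[0,\infty)$. The two spaces of the dichotomy converge to the stable and unstable spaces of the limit, and its rates of decay and growth can be taken arbitrarily close to those of the limit. The same holds at $-\infty$. See \cite[Lecture 4]{Cop}.

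\medskip

\nit(F) In a half plane $\mathrm{Re}\,\lambda>\lambda_0$ that avoids the spectra of the two limits of $L_k$ at $\pm\infty$, the operator $L_k-\lambda$ is Fredholm of index zero, and the spectrum consists of isolated eigenvalues of finite multiplicity. See \cite[Appendix to Chapter 5]{Hen} and \cite{Pal}. Our limits are triangular, because
$$
F'(0,1)=0,\qquad F'(1,0)=\begin{pmatrix}0&b\\0&-b\end{pmatrix}.
$$
For $d\le1$ we may therefore take $\lambda_0=-dk^2$ on $L^2$, and $\lambda_0=-dk^2-3c^2/16$ on $X$.

\medskip

From now on, put
$$
\omega(x)=f(W(x)),\qquad H=U'+dV' .
$$
In this section $f_u$ and $f_v$ are evaluated at $W(x)$.

\begin{lem}\label{profile}
Let $d>0$. Every planar flame has $c>0$ and $U'>0>V'$. Moreover $H=c(U+V-1)$, and $H$ has the sign of $1-d$ at every point. If $\nu>0$ is the root of $d\nu^2+c\nu=b$, then as $x\to+\infty$,
\begin{equation}\label{limits}
\frac{V'}{V}\to-\nu,\qquad \frac{U'}{V}\to\frac b{c+\nu},\qquad \frac{\omega}{U'}\to c+\nu,\qquad \frac H{U'}\to\frac{c\nu(1-d)}b .
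\end{equation}
\end{lem}

\nit Proof: The function $V\ge0$ solves a linear equation $dV''-cV'=mV$ with $m$ continuous and $m(+\infty)=b$. Hence $V>0$, and $\omega=mV>0$ for large $x$. Since $W$ has limits, (\ref{planar}) gives $W'(\pm\infty)=0$. Integrating (\ref{planar}), we get $c=\int\omega>0$, $H=c(U+V-1)$ and
$$
U'(x)=\int_0^\infty e^{-ct}\omega(x+t)\,dt,\qquad -dV'(x)=\int_0^\infty e^{-ct/d}\omega(x+t)\,dt .
$$
All the signs follow. The first limit in (\ref{limits}) is (D) for the equation of $V$. The second follows from the formula for $U'$ by dominated convergence. The other two follow from these and $\omega/V\to b$. \qed

\nit{\bf Proof of (1).} Put $\kappa_1=\lambda+k^2$ and $\kappa_2=\lambda+dk^2$. Then $0<\kappa_2\le d\kappa_1$. For $Z=(p,q)$ the eigenvalue problem is
\begin{equation}\label{ev}
p''-cp'+f_up+f_vq=\kappa_1p,\qquad dq''-cq'-f_up-f_vq=\kappa_2q .
\end{equation}
Regard it as a first order system for $(p,q,p',q')$. Its limits at $\pm\infty$ are
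$$
p''-cp'=\kappa_1p-b_\pm q,\qquad dq''-cq'=(\kappa_2+b_\pm)q,\qquad b_-=0,\quad b_+=b .
$$
Each limit has two negative exponents and two exponents larger than $c$. By (D), the solutions of (\ref{ev}) that are bounded at $-\infty$ form a two-dimensional space $E^-$, and those bounded at $+\infty$ form a two-dimensional space $E^+$. We must show that $E^-\cap E^+=\{0\}$.

Let $\Pi$ be the plane $\{p=q=0\}$ in phase space. Consider a solution of either limit system that is bounded on a half line and lies in $\Pi$ at the end point. It vanishes: first $q=0$, and then $p=0$. So $\Pi$ is complementary to the stable and to the unstable space of both limits. Let $E^t$ be the space of solutions of (\ref{ev}) that lie in $\Pi$ at $x=t$. We claim that
\begin{equation}\label{planes}
E^\pm(x)\cap\Pi=\{0\}\ \text{ when $\pm x$ is large},\qquad E^t\to E^\pm\ \text{ as }t\to\pm\infty .
\end{equation}
The first claim is immediate from (D). For the second, when $\pm t$ is large, $\Pi$ is the graph of a linear map from $E^\pm(t)$ to the complementary space of the dichotomy. The norm of this map is bounded in $t$. After transport from $t$ to $0$, its norm is exponentially small in $|t|$.

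Now introduce
\begin{equation}\label{vars}
\phi=\frac p{U'},\qquad \eta=V'\phi-q,\qquad J=c(p+q)-p'-dq' .
\end{equation}
For each $x$, the map $(p,q,p',q')\mapsto(\phi,\phi',\eta,J)$ is invertible, and it takes $\Pi$ to $\{\phi=\eta=0\}$. Insert $p=U'\phi$ and $q=V'\phi-\eta$ in the first equation of (\ref{ev}). Since $U'''-cU''+f_uU'+f_vV'=0$, we obtain
\begin{equation}\label{e1}
\phi''=\kappa_1\phi+\Big(c-\frac{2U''}{U'}\Big)\phi'+\frac{f_v}{U'}\,\eta .
\end{equation}
Insert them in the definition of $J$. Since $U''+dV''=c(U'+V')$, we obtain
\begin{equation}\label{e2}
d\eta'=H\phi'+c\eta+J .
\end{equation}
Finally, the sum of the two equations in (\ref{ev}) is $J'=-\kappa_1p-\kappa_2q$, that is,
\begin{equation}\label{e3}
J'=\kappa_2\eta-(\kappa_1U'+\kappa_2V')\phi .
\end{equation}
By Lemma \ref{profile}, $H\ge0$ and
$$
\kappa_1U'+\kappa_2V'=\kappa_1H+(d\kappa_1-\kappa_2)|V'|\ge0 .
$$
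So $Y=(\phi,\phi',\eta,J)$ solves a system of the form treated in Lemma \ref{key} below. That lemma and (\ref{planes}) give $E^-\cap E^+=\{0\}$. Invertibility of $L_k$ follows from (F). \qed

\nit{\bf Proof of (2).} Let $C_0=\sup|F'(W)|$. Testing with the eigenfunction shows that a real eigenvalue satisfies $\lambda\le C_0-dk^2$. So there is no positive eigenvalue for large $k$.

Fix $k_0>0$. By (1) and (F), for small $\eps$ the rectangle $[0,C_0+1]+i[-\eps,\eps]$ contains no non-real spectrum of $L_{k_0}$, and its boundary lies in the resolvent set. The total multiplicity of the eigenvalues of $L_k$ inside it is constant for $k$ near $k_0$. The non-real ones come in conjugate pairs. Hence the parity of the number of positive eigenvalues is locally constant on $(0,\infty)$, and this number is even. \qed

Part (3) is proved in Section 2.2.

\medskip

\nit{\bf Proof of (4).} Let $d>1$. Take a smooth bounded nondecreasing function $g$ that vanishes exactly on $(-\infty,\theta]$. By \cite{BNS}, the rate $vg(u)$ has a planar flame for every Lewis number. Let $L_k$ refer to this flame, translated so that $U(0)>\theta$. Since $H<0$, we have $\varrho:=-V'/U'>1/d$.

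Fix a nonzero $\chi\in C_c^\infty(-1,1)$ with $\chi\geq0$. For large $k$ define $\bar V$ and $m$ on $(0,1)$ by $\bar V(U(x))=V(x)$ and $m(U(x))=\chi(kx)^2/\omega(x)$, with $m=0$ where $\chi(kx)=0$. Then $m$ is smooth, with compact support in $(\theta,1)$. For $t>0$ put
$$
f^t(u,v)=vg(u)\exp\big(t\,m(u)(v-\bar V(u))\big),
$$
where the exponent is $0$ for $u\notin(0,1)$. This rate satisfies (\ref{H1}) and (\ref{H2}). It has the same planar flame, and its linearized operator is
\begin{equation}\label{Lt}
Z\mapsto L_kZ+t\,\chi(kx)^2(\varrho p+q)\,(1,-1).
\end{equation}

In the variable $z=kx$, the operators $N_k=-k^{-2}L_k:H^2\to L^2$ converge in norm to $D(1-\partial_z^2)$ as $k\to\infty$. Define $K_k$ on $L^2(\R)$ by
$$
K_kr=\chi(z)\big(\varrho(z/k)p+q\big),\qquad (p,q)=N_k^{-1}(\chi r,-\chi r).
$$
Then $K_k$ converges in norm to $(\varrho(0)-1/d)\,\chi(1-\partial_z^2)^{-1}\chi$. This limit is compact and self-adjoint, and its integral kernel is positive on $\{\chi>0\}^2$. Its largest eigenvalue is therefore positive and simple. Since $K_k$ is real, for large $k$ it has a real eigenvalue $\mu>0$. The corresponding pair $(p,q)$ is a nonzero element of the kernel of (\ref{Lt}) with $t=k^2/\mu$. \qed

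\subsection{The Key Sign Lemma}

Consider a system with continuous real coefficients of the form
\begin{equation}\label{cyclic}
Y'=\begin{pmatrix}0&1&0&0\\ a_1&\gamma_2&a_2&0\\ 0&a_3&\gamma_3&a_4\\ -a_6&0&a_5&0\end{pmatrix}Y,\qquad a_1,a_5>0,\quad a_2,a_3,a_4,a_6\ge0 .
\end{equation}
Let $\Pi=\{Y_1=Y_3=0\}$, and let $E^t$ be the space of solutions that lie in $\Pi$ at $x=t$.

\begin{lem}\label{key}
If two-dimensional spaces $E^\pm$ of solutions of (\ref{cyclic}) satisfy (\ref{planes}), then $E^-\cap E^+=\{0\}$.
\end{lem}

\nit Proof: For two solutions $Y,\tilde Y$, the minors $P_{ij}=Y_i\tilde Y_j-Y_j\tilde Y_i$ satisfy
\begin{equation}\label{minors}
\begin{aligned}
P_{13}'&=\gamma_3P_{13}+a_3P_{12}+a_4P_{14}+P_{23},\\
P_{24}'&=\gamma_2P_{24}+a_6P_{12}+a_1P_{14}+a_5P_{23}+a_2P_{34},\\
P_{12}'&=\gamma_2P_{12}+a_2P_{13},\\
P_{14}'&=a_5P_{13}+P_{24},\\
P_{23}'&=(\gamma_2+\gamma_3)P_{23}+a_1P_{13}+a_4P_{24},\\
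P_{34}'&=\gamma_3P_{34}+a_6P_{13}+a_3P_{24}.
\end{aligned}
\end{equation}
All off-diagonal coefficients are nonnegative. So the cone
$$
\mathcal C^-=\{P_{ij}\ge0\text{ for all }i<j\}
$$
is invariant as $x$ increases. Every off-diagonal term couples the pair $P_{13},P_{24}$ with the other four minors. Reversing $x$ and changing the signs of those four thus gives another cooperative system. So the cone
$$
\mathcal C^+=\{P_{13},P_{24}\ge0,\quad P_{12},P_{14},P_{23},P_{34}\le0\}
$$
is invariant as $x$ decreases.

The plane $\Pi$ has a basis with $P_{24}=1$ and all other minors zero. This vector lies in both cones. Hence $E^t$ has a basis whose minors lie in $\mathcal C^-$ for $x\ge t$ and in $\mathcal C^+$ for $x\le t$. Normalize the vector of minors at $x=0$, and let $t\to\pm\infty$ along subsequences. We obtain bases of $E^-$ and $E^+$ whose minors $P$ and $Q$ satisfy
$$
P(x)\in\mathcal C^-,\qquad Q(x)\in\mathcal C^+\qquad\text{for all }x\in\R .
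$$

A plane meets $\Pi$ trivially exactly when its $13$-minor is nonzero. So $Q_{13}>0$ near $+\infty$ and $P_{13}>0$ near $-\infty$. The first line of (\ref{minors}) then gives $P_{13}>0$ everywhere. By the fourth line, the nonnegative function $P_{14}$ is strictly increasing, hence positive. The second line gives $P_{24}'-\gamma_2P_{24}>0$, and in the same way $P_{24}>0$ everywhere.

By the Laplace expansion, the determinant of the four basis vectors is
$$
P_{12}Q_{34}-P_{13}Q_{24}+P_{14}Q_{23}+P_{23}Q_{14}-P_{24}Q_{13}+P_{34}Q_{12}.
$$
All six terms are nonpositive, and the fifth is negative for large $x$. The four solutions are therefore linearly independent. \qed

\begin{rmk}\rm
The proof of (1) applies to (\ref{ev}) whenever $d\le 1$ and $0<\kappa_2\le d\kappa_1$. It therefore also covers anisotropic diffusion, provided that the Lewis number along the front is at least the Lewis number across it. Some such restriction is to be expected. The asymptotics and computations in \cite{DR} find cells for $\Le>1$ when Taylor dispersion lowers the Lewis number along the front.
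\end{rmk}

\subsection{Calculations for Long Waves}

Here we assume (\ref{H2}) and $d\le1$, and prove (3). Near $-\infty$ we have $\omega=f_v=0$, and $U'$ is a multiple of $e^{cx}$. Together with Lemma \ref{profile}, this shows that $\omega/U'$, $H/U'$, $U''/U'$ and $V'/U'$ are bounded, and that
\begin{equation}\label{decay}
|W'|+|W''|\le CU',\qquad U'\le Ce^{cx},\qquad U'+V\le C_\gamma e^{-\gamma x}\quad(0<\gamma<\nu).
\end{equation}

Let $Z\in X^2$ and $L_0Z=G=(G_1,G_2)$. Use the variables (\ref{vars}) and put $\zeta=U'\phi'=p'-(U''/U')p$. Then $\zeta$, $\eta$ and $J$ are $O(e^{cx/4})$ on $\R$. The computation that gave (\ref{e1})--(\ref{e3}) now gives
\begin{equation}\label{k0}
\zeta'=\frac\omega{U'}\zeta+f_v\eta+G_1,\qquad d\eta'=\frac H{U'}\zeta+c\eta+J,\qquad J=-\int_{-\infty}^x(G_1+G_2).
\end{equation}
By (\ref{limits}), the coefficient matrix for $(\zeta,\eta)$ has a limit at $+\infty$ with trace $c+\nu+c/d$ and determinant $c(\nu+c/d)$. Its eigenvalues are $c$ and $\nu+c/d$. If $G=0$, then by (D) every nonzero $(\zeta,\eta)$ grows at least like $e^{cx/2}$. Hence $\zeta=\eta=0$, and $Z$ is a multiple of $W'$. Thus
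$$
\ker L_0=\mathrm{span}\{W'\}\quad\text{in }X^2 .
$$

Next let $(A,B)$ solve
$$
A'=-\frac\omega{U'}A+\frac H{U'}B,\qquad dB'=f_vA-cB,\qquad (A,B)=(1,0)\ \text{ near }-\infty .
$$
This system is cooperative, so $A>0$ and $B\ge0$. Also $B\not\equiv0$, because $f_v>0$ for large $x$. The pair $(A,-dB)$ solves the adjoint of the homogeneous system in (\ref{k0}), so $A$ and $B$ are $O(e^{-cx/2})$ at $+\infty$. Consequently
$$
\Lambda(G)=\int_\R\Big(A(x)G_1(x)+B(x)\int_{-\infty}^x(G_1+G_2)\Big)dx
$$
is a bounded linear functional on $X$. From (\ref{k0}) we get $(A\zeta-dB\eta)'=AG_1-BJ$. Integration gives
\begin{equation}\label{solv}
\Lambda(L_0Z)=0\qquad\text{for all }Z\in X^2 .
\end{equation}

Now $\int_{-\infty}^x(U'+V')=H/c\ge0$ and $\int_{-\infty}^x(U'+dV')=H/c+(1-d)(1-V)$. Hence
$$
\Lambda(W')=\int_\R\Big(AU'+\frac{BH}c\Big)>0,\qquad \Lambda(DW')=\Lambda(W')+(1-d)\int_\R B(1-V).
$$
So $W'$ is not in the range of $L_0$. By (F), the eigenvalue $0$ is isolated and algebraically simple. Since $L_k=L_0-k^2D$, it continues to an eigenvalue $\lambda(k)$ with eigenfunction $Z_k$, both analytic in $k^2$, with $Z_0=W'$. By (\ref{solv}), $\lambda(k)\Lambda(Z_k)=-k^2\Lambda(DZ_k)$. Therefore
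\begin{equation}\label{M}
M=\frac{\Lambda(DW')}{\Lambda(W')}=1+(1-d)\,\frac{\int_\R B(1-V)}{\int_\R(AU'+BH/c)} .
\end{equation}
The last quotient is positive, which proves (3). \qed

We record one more identity. Since $L_0(xW')=2DW''-cW'$, (\ref{solv}) gives
\begin{equation}\label{tilt}
\Lambda(DW'')=\frac c2\Lambda(W').
\end{equation}

\section{Proof of Theorem \ref{main2}}

We need three lemmas. The first is a linear Liouville theorem. For $Z=(p,q)$ define
$$
\ell(Z)=\frac{p(0)}{U'(0)},\qquad T_kZ=L_kZ-\ell(Z)DW' .
$$
If $Z$ also depends on $y$, these act in the variable $x$.

\begin{lem}\label{liouville}
Let $e,m\in\R$. Suppose that $Z(x,y)$ is continuous, $|Z|\le C\min\{1,e^{cx/2}\}$, and
\begin{equation}\label{lin}
D\Delta_yZ+T_0Z=eW'-mDW''
\end{equation}
in the sense of distributions. Then $Z$ does not depend on $y$, and
\begin{equation}\label{rel}
M\ell(Z)-\frac c2m+e=0 .
\end{equation}
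If $e=m=0$, then $Z=0$.
\end{lem}

\nit Proof: We first show that $T_k:X^2\to X$ is invertible for every $k\ge0$. By (F) it is Fredholm of index zero, so it suffices to prove injectivity. Let $T_kZ=0$.

If $k=0$, then (\ref{solv}) gives $\ell(Z)\Lambda(DW')=0$. So $\ell(Z)=0$ and $Z\in\ker L_0$. As $\ell(W')=1$, this forces $Z=0$.

If $k>0$, then $L_kW'=-k^2DW'$, so $Z+k^{-2}\ell(Z)W'$ lies in the kernel of $L_k$. This function is $O(e^{cx/4})$. The growing exponents of (\ref{ev}) at $+\infty$ exceed $c$, so it is bounded, and it vanishes by Theorem \ref{main1}(1). Applying $\ell$ gives $(1+k^{-2})\ell(Z)=0$. Again $Z=0$.

Now suppose that $e=m=0$. For a Schwartz function $\chi$ on $\R^n$, put $Z_\chi=\int Z(\cdot,y)\chi(y)\,dy\in X$. Then $T_0Z_\chi=-DZ_{\Delta\chi}$, and so
$$
\|Z_\chi\|_{X^2}\le C(\|\chi\|_{L^1}+\|\Delta\chi\|_{L^1}).
$$
Thus $Z$ is a tempered distribution in $y$ with values in $X^2$. Its Fourier transform satisfies $T_{|\sigma|}\hat Z=0$, where $\sigma\in\R^n$ is the dual variable. The operator $T_{|\sigma|}$ is a polynomial in $\sigma$ and is always invertible, so its inverse is smooth in $\sigma$. Hence $\hat Z=0$.

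For general $e$ and $m$, apply this to $Z(x,y+y_0)-Z(x,y)$. It follows that $Z$ does not depend on $y$. Then $Z\in X^2$, and we may apply $\Lambda$ to (\ref{lin}). Using (\ref{solv}), (\ref{M}) and (\ref{tilt}), we get (\ref{rel}). \qed

For the rest of the section, suppose that Theorem \ref{main2} is false. Then there are steady flames $\Theta_j=(u_j,v_j)$ with speeds $s_j$ that satisfy (\ref{close}) with $\delta=\delta_j\to0$ and are not translates of $W$. (A translate necessarily has speed $c$.) All statements below are for large $j$, and $\|\cdot\|$ is the supremum norm.

\begin{lem}\label{front}
There are bounded functions $\psi_j\in C^2(\R^n)$ such that, with
$$
\xi=x-\psi_j(y),\qquad Z_j=(p_j,q_j)=\Theta_j-W(\xi),
$$
we have $\|Z_j\|+\|\nabla\psi_j\|+\|\Delta\psi_j\|\to0$ and
\begin{equation}\label{gauge}
p_j\big(\psi_j(y)-\Delta\psi_j(y),\,y\big)=U(0)-U(-\Delta\psi_j(y)).
\end{equation}
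\end{lem}

\nit Proof: Choose $\tau_j(y)$ with $|\Theta_j(x,y)-W(x-\tau_j(y))|\le2\delta_j$ for all $x$. We claim that for any points $y_j$,
\begin{equation}\label{loc}
\Theta_j(x+\tau_j(y_j),y+y_j)\to W(x)\quad\text{in }C^2_{loc}.
\end{equation}
By elliptic estimates, every subsequence has a further subsequence converging to a solution $\Theta=(u,v)$ of (\ref{steady}) with $s=c$. We have $\Theta(\cdot,0)=W$, and each section $\Theta(\cdot,y)$ is a translate of $W$ or one of the two end states. On the open set where $0<u(0,y)<1$, we thus have $\Theta=W(x-\tau(y))$ with $\tau\in C^2$. The equation for $u$ becomes $|\nabla\tau|^2U''=\Delta\tau\,U'$. Integration in $x$ gives $\Delta\tau=0$, and then $\nabla\tau=0$. So the set $\{y:u(0,y)=U(0)\}$ is open, closed and nonempty. This proves (\ref{loc}).

Any root $x$ of $u_j(x,y)=U(0)$ lies within $o(1)$ of $\tau_j(y)$, uniformly in $y$. By (\ref{loc}), in that range $\partial_xu_j\to U'(0)>0$ and $\nabla_yu_j\to0$ uniformly. So there is exactly one root $h_j(y)$. It is of class $C^1$, and $\|\nabla h_j\|\to0$. It is bounded, because $\Theta_j$ reaches its end states uniformly in $y$.

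Put $\psi_j=(1-\Delta)^{-1}h_j$. This is the convolution of $h_j$ with a probability density that has a finite first moment. Hence $\psi_j$ is bounded and of class $C^2$, with $\|\nabla\psi_j\|\le\|\nabla h_j\|$ and
$$
\|\Delta\psi_j\|=\|\psi_j-h_j\|\le C\|\nabla h_j\| .
$$
In particular $\|\psi_j-\tau_j\|\to0$, so $\|Z_j\|\to0$. Identity (\ref{gauge}) is the equation $u_j(h_j(y),y)=U(0)$. \qed

By (\ref{planar}) and (\ref{steady}),
\begin{equation}\label{Zeq}
D\Delta Z_j-s_j\partial_xZ_j+F(\Theta_j)-F(W(\xi))=G_j,
\end{equation}
where
$$
G_j=\Delta\psi_j\,DW'(\xi)-|\nabla\psi_j|^2DW''(\xi)+(s_j-c)W'(\xi).
$$
For $R>0$, define
\begin{equation}\label{eps}
\eps_j=\sup_{|\xi|\le R}|Z_j|+\|\Delta\psi_j\|+\|\nabla\psi_j\|^2+|s_j-c| .
\end{equation}
By (\ref{decay}), $|G_j|\le C\eps_jU'(\xi)$. The next lemma shows that $\eps_j$ also controls the tails of $Z_j$.

\begin{lem}\label{tails}
There are $R$ and $C$, independent of $j$, such that $|Z_j|\le C\eps_j\min\{1,e^{c\xi/2}\}$.
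\end{lem}

\nit Proof: We drop the index $j$. Let $a\in\{1,d\}$ and $\rho\ge0$. The operator $a\Delta-s\partial_x-\rho$ satisfies the maximum principle for bounded functions on every open subset of a half space $\{x>x_0\}$. Indeed,
$$
x-x_0+\frac s{2n}\sqrt{1+|y|^2}
$$
is a positive strict supersolution that tends to infinity there. Also, for fixed $\mu$,
\begin{equation}\label{barrier}
(a\Delta-s\partial_x)e^{\mu\xi}=(a\mu^2-c\mu+o(1))e^{\mu\xi},
\end{equation}
where $o(1)\to0$ uniformly as $j\to\infty$.

{\it Fresh side.} Take $R$ so large that $U(-R)<\theta$. On $\{\xi<-R\}$ both reaction terms in (\ref{Zeq}) vanish, and $|G|\le C\eps e^{c\xi/2}$. For $\mu=c/2$, the coefficient in (\ref{barrier}) is at most $-c^2/8$. On the slab $\{-t<\xi<-R\}$, compare each component of $\pm Z$ with $C_R\,\eps e^{c\xi/2}+\sup_{\xi=-t}|Z|$. The last term tends to $0$ as $t\to\infty$. So $|Z|\le C_R\,\eps e^{c\xi/2}$ on $\{\xi<-R\}$.

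{\it Burnt side.} Fix $\gamma\in(0,\nu)$ with $d\gamma^2+c\gamma\le b/4$. Here the constants do not depend on large $R$. On $\{\xi>R\}$ write
$$
f(u,v)-f(U,V)=[f(u,v)-f(u,V)]+[f(u,V)-f(U,V)]=\rho q+\alpha p .
$$
For large $R$ we have $b/2\le\rho\le2b$. Since $f_u(\cdot,0)=0$, we have $|\alpha|\le CV\le Ce^{-\gamma\xi}$. Let $N=\sup_{\xi\ge R}|p|$, which is finite, and put $K=N+\eps e^{\gamma R}$. Then (\ref{Zeq}) gives
$$
|d\Delta q-sq_x-\rho q|\le CKe^{-\gamma\xi}.
$$
By (\ref{barrier}), $(d\Delta-s\partial_x-\rho)e^{-\gamma\xi}\le-\frac b8e^{-\gamma\xi}$. Hence $|q|\le CKe^{-\gamma\xi}$. The equation for $p$ now gives $|\Delta p-sp_x|\le CKe^{-\gamma\xi}$. Since $(\Delta-s\partial_x)e^{-\gamma\xi}\ge c\gamma e^{-\gamma\xi}$, comparison yields
$$
|p|\le\eps+CK(e^{-\gamma R}-e^{-\gamma\xi}).
$$
Thus $N\le C\eps+Ce^{-\gamma R}N$. Fix $R$ so that $Ce^{-\gamma R}\le1/2$. Then $N\le 2C\eps$, and the bound for $q$ follows as well. \qed

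\nit{\bf Proof of Theorem \ref{main2}.} If $\eps_j=0$, then $\psi_j$ is constant and $Z_j=0$, contrary to the choice of $\Theta_j$. So $\eps_j>0$, and $\eps_j\to0$.

\medskip

\nit{\bf Step 1:} We show that the front satisfies an eikonal equation:
\begin{equation}\label{eik}
\Big\|M\Delta\psi_j-\frac c2|\nabla\psi_j|^2+s_j-c\Big\|=o(\eps_j).
\end{equation}
Take any points $y_j$, and pass to subsequences as needed. We may assume that $(s_j-c)/\eps_j\to e$. The functions $\eps_j^{-1/2}(\psi_j(y+y_j)-\psi_j(y_j))$ are $1$-Lipschitz, and their Laplacians tend to $0$ uniformly. They converge in $C^1_{loc}$ to a Lipschitz harmonic function, which is affine. So $|\nabla\psi_j(y+y_j)|^2/\eps_j$ converges locally uniformly to a constant $m$.

By Lemma \ref{tails}, (\ref{Zeq}) and interior estimates, the functions
$$
\eps_j^{-1}Z_j(x+\psi_j(y_j),y+y_j)
$$
converge in $C^1_{loc}$ to some $Z=(p,q)$ with $|Z|\le C\min\{1,e^{cx/2}\}$. In these coordinates $\xi\to x$ locally uniformly. By (\ref{gauge}),
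$$
\eps_j^{-1}\Delta\psi_j(y+y_j)\to\frac{p(0,y)}{U'(0)}=\ell(Z(\cdot,y))\quad\text{locally uniformly}.
$$
Divide (\ref{Zeq}) by $\eps_j$ and pass to the limit. The result is (\ref{lin}). So (\ref{rel}) holds, and the expression in (\ref{eik}), evaluated at $y_j$, is $o(\eps_j)$. Since the points and the subsequence were arbitrary, (\ref{eik}) follows.

\medskip

\nit{\bf Step 2:} We show that $s_j-c=o(\eps_j)$, and that $\eps_j\le C\|\nabla\psi_j\|^2$. Since $\psi_j$ is bounded, $\pm\psi_j-t\sqrt{1+|y|^2}$ attains its maximum for each $t>0$. At a maximum point, $|\nabla\psi_j|\le t$ and $\pm\Delta\psi_j\le nt$. Use these points in (\ref{eik}), recall that $M>0$, and let $t\to0$. The two signs together give $s_j-c=o(\eps_j)$.

Suppose that $\|\nabla\psi_j\|^2=o(\eps_j)$ along a subsequence. Along it, every limit in Step 1 has $e=m=0$, and so $Z=0$ by Lemma \ref{liouville}. Then all four terms in (\ref{eps}) are $o(\eps_j)$, which is absurd.

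\medskip

\nit{\bf Step 3:} Put $r_j=\|\nabla\psi_j\|>0$, choose $y_j$ with $|\nabla\psi_j(y_j)|\ge r_j/2$, and define
$$
\Psi_j(z)=\psi_j(y_j+z/r_j)-\psi_j(y_j).
$$
Then $|\nabla\Psi_j|\le1$ and $|\nabla\Psi_j(0)|\ge1/2$. By Steps 1 and 2, $M\Delta\Psi_j-\frac c2|\nabla\Psi_j|^2\to0$ uniformly. A subsequence converges in $C^1_{loc}$ to a nonconstant solution of
$$
M\Delta\Psi=\frac c2|\nabla\Psi|^2\quad\text{in }\R^n .
$$
Then $e^{-c\Psi/(2M)}$ is a nonconstant positive harmonic function on $\R^n$. This contradicts Liouville's theorem. \qed

\end{document}
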